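# A short proof of the Weitzenböck formula for the Fueter–Dirac operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Weitzenböck formula of Moreno and Sá Earp for any associative submanifold of a manifold with any $G_2$-structure. The proof takes one page and uses no spinors. A single commutator identity gives the first-order torsion term when applied once, and the curvature terms when applied twice. The proof also shows that the formula as originally printed omits a term and transposes two indices. We give examples showing that both corrections are necessary, and we find the sharp constant in the accompanying vanishing theorem.

## 1. Introduction

**Known results.** McLean [Mc] showed that the infinitesimal deformations of an associative submanifold $Y$ of a torsion-free $G_2$-manifold form the kernel of a twisted Dirac operator. Akbulut and Salur [AS] extended this to all $G_2$-structures. The resulting operator $\mathcal D$ is the *Fueter–Dirac operator*. Gayet [G] computed its square in terms of the Jacobi operator in the torsion-free case, and Kawai [Kw] did so in the nearly parallel case.

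For arbitrary torsion, the main theorem of Moreno and Sá Earp [MS, Theorem 2.7] is
$$\mathcal D^2=\nabla^*\nabla+\tfrac14k+\bar\rho(F^-)+P_1+P_2+P_3. \tag{$*$}$$
Here $k$ is the scalar curvature of $Y$, and the $P_i$ are explicit first-order operators built from the torsion. All references to [MS] are to the arXiv text.

Theirs is the only derivation I know in this generality. It identifies the complexified normal bundle with a product of spinor bundles $S^+\otimes S^-$ and compares connections and Clifford multiplications. It then quotes the formula for spinor curvature and evaluates a quartic Clifford sum. The torsion terms come from a five-term expansion and a formula for the derivative of $*\varphi$, obtained from the $G_2$-decomposition of 4-forms. One could instead start from a general Lichnerowicz formula, such as that of [AT], but this moves the curvature computation into the citation.

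**What is new.**

1. Section 3 gives a proof that needs none of these tools. It uses the coordinate form of $\varphi$, the definition of torsion, vector algebra in dimensions three and four, and the pair symmetry of the Riemann tensor.
2. With the $P_i$ printed in [MS], identity $(*)$ is false, already for the totally geodesic $S^3\subset S^7$. Theorem 1 is the correct identity, with the same hypotheses and every term explicit. It has the form $(*)$ once an extra term $E$ is absorbed into $P_1$. Section 4 determines exactly when the printed version holds.
3. The vanishing theorem [MS, Theorem 3.4] fails with its constant $\frac3{16}$. Section 5 proves it with the sharp constant $\frac{25}{96}$.

The proof of the main theorem does not depend on Sections 4 and 5.

Two ideas are borrowed. Recovering the curvature of a Clifford module from commutators is standard for Clifford connections [BGV, Proposition 3.43]. Here it is applied to a connection that is not a Clifford connection, and in dimension three it becomes a computation with cross products. The completion of the square in Section 5 is Friedrich's [F].

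## 2. Statement

Let $\varphi$ be a $G_2$-structure on $M^7$, with $\psi=*\varphi$ and Levi-Civita connection $\bar\nabla$. Define $\times$ and $\chi$ by
$$\langle u\times v,w\rangle=\varphi(u,v,w),\qquad \langle\chi(u,v,w),z\rangle=\psi(u,v,w,z).$$
The full torsion tensor $T\in\operatorname{End}(TM)$ is defined by $\bar\nabla_X\varphi=TX\lrcorner\,\psi$ (see [Kr]). Equivalently,
$$\bar\nabla_X(u\times v)=\bar\nabla_Xu\times v+u\times\bar\nabla_Xv+\chi(TX,u,v).\tag{1}$$

Let $Y\subset M$ be associative, with normal bundle $N$. Write $\nabla$ for the induced connections on $TY$ and $N$, and $R$ and $F$ for their respective curvatures. The indices $i,j,l$ lie in $\{1,2,3\}$, and $\sum_{\rm cyc}$ runs over the cyclic permutations $(i,j,l)$ of $(1,2,3)$.

An oriented orthonormal frame $e_1,e_2,e_3$ of $TY$ can be completed by normal vectors $e_4,\dots,e_7$ so that $\varphi$ and $\psi$ take their standard form [HL]:
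$$\varphi=e^{123}+\sum_i e^i\wedge\omega_i,\qquad \psi=e^{4567}+\sum_{\rm cyc}e^{ij}\wedge\omega_l,\tag{2}$$
$$\omega_1=e^{45}+e^{67},\qquad\omega_2=e^{46}-e^{57},\qquad\omega_3=-e^{47}-e^{56}.$$
Thus $TY\times TY$ and $N\times N$ lie in $TY$, while $TY\times N$ lies in $N$.

For $u\in TY$ and $\sigma\in N$, put $c(u)\sigma=u\times\sigma$. The endomorphism $c_i=c(e_i)$ is given by $\langle c_i\,\cdot,\cdot\rangle=\omega_i$. From (2) one reads off, for $u,v\in TY$ and $w\in TM|_Y$,
$$c(u)c(v)=-\langle u,v\rangle-c(u\times v),\tag{3}$$
$$\chi(w,u,\sigma)^\perp=c(w^\top\times u)\,\sigma.\tag{4}$$

The $\omega_i$ span the self-dual forms on $N$. So the usual splitting of $\mathfrak{so}(4)$ into two orthogonal commuting ideals is
$$\mathfrak{so}(N)=c(TY)\oplus\mathfrak{so}^-(N).$$
Let $F^-$ be the second component of $F$, and put
$$\bar\rho(F^-)=\sum_{i<j}c_ic_jF^-_{ij}=-\sum_{\rm cyc}c_lF^-_{ij}.$$
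This is the operator in $(*)$. In the notation of [MS], the two ideals are $\mathfrak{su}(S^\pm)$ and $F^-$ is the curvature of $S^-$.

The Fueter–Dirac operator on sections of $N$ is
$$\mathcal D\sigma=D\sigma-\sum_ic_i(\bar\nabla_\sigma e_i)^\perp,\qquad D=\sum_ic_i\nabla_i,$$
where the frame is extended off $Y$ as an orthonormal triple with $e_3=e_1\times e_2$. Finally, denote the diagonal blocks of $T$ by
$$tu=(Tu)^\top,\qquad Q\sigma=(T\sigma)^\perp,\qquad\text{and put}\quad T_{ij}=\langle te_i,e_j\rangle .$$

**Theorem 1.** *For every $G_2$-structure and every associative submanifold,*
$$\mathcal D^2=\nabla^*\nabla+\tfrac14k+\bar\rho(F^-)+(P_1+E)+P_2+P_3,$$
*where*
$$
\begin{aligned}
P_1&=\sum_{i,j}\big(T_{ii}\,c_j\nabla_j-T_{ij}\,c_j\nabla_i\big)-\sum_{\rm cyc}(T_{ij}-T_{ji})\nabla_l,\\
P_2\sigma&=\sum_ic_i\big((\nabla_iQ)\sigma+Q\nabla_i\sigma\big),\\
P_3\sigma&=Q(Q\sigma+D\sigma),\\
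E&=\tfrac12\sum_l c_l\,c(w_l),
\end{aligned}
$$
*and $w_l=(\nabla_it)e_j-(\nabla_jt)e_i+te_i\times te_j$ for $(i,j,l)$ cyclic.*

## 3. Proof of Theorem 1

**Reduction to $D^2$.** Put $a_i=(\bar\nabla_\sigma e_i)^\perp$. Differentiate $e_3=e_1\times e_2$ along $\sigma$ using (1), and take normal parts. Since $\psi(e_1,e_2,\cdot,\cdot)=\omega_3$, we get
$$a_3=-c_2a_1+c_1a_2+c_3Q\sigma.$$
Multiplying by $c_3$ gives $\sum_i c_ia_i=-Q\sigma$. Hence $\mathcal D=D+Q$, and
$$\mathcal D^2=D^2+DQ+Q(D+Q)=D^2+P_2+P_3.\tag{5}$$

**The commutator identity.** In (1), take $X,u$ tangent to $Y$ and $v$ normal. By (4), the normal part of (1) says
$$[\nabla_X,c(u)]=c(\nabla'_Xu),\qquad\text{where}\quad\nabla'_Xu=\nabla_Xu+tX\times u.\tag{6}$$
From now on we compute at a point of $Y$, in a tangent frame with $\nabla e_i=0$ at that point.

**Applying it once.** By (6),
$$D^2=\sum_{i,j}c_ic_j\nabla_i\nabla_j+\sum_{i,j}c_i\,c(te_i\times e_j)\nabla_j.$$
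By (3), the first sum is $\nabla^*\nabla-\sum_{\rm cyc}c_lF_{ij}$. By (3) and the triple product formula in $\mathbb R^3$,
$$c_i\,c(te_i\times e_j)=T_{ii}\,c_j-\delta_{ij}\,c(te_i)-\langle e_i\times te_i,e_j\rangle .$$
Since $\sum_ie_i\times te_i=\sum_{\rm cyc}(T_{ij}-T_{ji})e_l$, the second sum is $P_1$. Therefore
$$D^2=\nabla^*\nabla+P_1-\sum_{\rm cyc}c_lF_{ij}.\tag{7}$$

**Applying it twice.** Let $R'$ be the curvature of the connection $\nabla'$ on $TY$. By (6) and the Jacobi identity,
$$[F_{ij},c(u)]=c(R'_{ij}u).\tag{8}$$
Let $(i,j,l)$ be cyclic, and write $F_{ij}=c(f_l)+F^-_{ij}$. By (3), the left side of (8) is $-2c(f_l\times u)$.

For the right side, recall that every skew endomorphism of $\mathbb R^3$ is a cross product. So $R_{ij}u=Ge_l\times u$ defines an endomorphism $G$ of $TY$. For $(i',j',l')$ cyclic, its entries are
$$\langle Ge_l,e_{l'}\rangle=\langle R_{ij}e_{i'},e_{j'}\rangle.$$
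Thus $G$ is symmetric, with trace $-k/2$. The definition of $\nabla'$ and the identity $[a\times,b\times]=(a\times b)\times$ in $\mathbb R^3$ give
$$R'_{ij}u=(Ge_l+w_l)\times u.$$
So (8) says that $-2f_l=Ge_l+w_l$. Consequently
$$-\sum_{\rm cyc}c_lF_{ij}=\tfrac12\sum_lc_l\,c(Ge_l)+E+\bar\rho(F^-).$$
Since $G$ is symmetric, (3) shows that the first term on the right is $-\frac12\operatorname{tr}G=\frac14k$. Substituting into (7) and (5) proves the theorem. $\square$

## 4. Comparison with the printed formula

Our $P_3$ is that of [MS]. So is our $P_2$, provided their $(\nabla_iT)(\sigma,\eta)$ is read as $\langle(\nabla_iQ)\sigma,\eta\rangle$, the derivative in the normal connection. Writing $T(x,y)=\langle Tx,y\rangle$, its relation to the ambient derivative is
$$\langle(\nabla_iQ)\sigma,\eta\rangle=(\bar\nabla_iT)(\sigma,\eta)+T\big((\bar\nabla_i\sigma)^\top,\eta\big)+T\big(\sigma,(\bar\nabla_i\eta)^\top\big).$$
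The two readings agree if $Y$ is totally geodesic or $T$ is a multiple of the identity. This covers all the examples below.

Two differences remain.

- The term $E$ is absent from [MS]. Their Lemma 2.4 computes the curvature of $S^+$ from the Levi-Civita connection of $Y$. By (6), the connection that $N$ induces on $c(TY)\cong TY$ is $\nabla'$ instead.
- Their $P_1$ has $T_{ji}c_j\nabla_i$ in place of $T_{ij}c_j\nabla_i$.

The printed right-hand side therefore exceeds $\mathcal D^2$ by
$$\sum_{i,j}(T_{ij}-T_{ji})c_j\nabla_i-E.$$
Separating the first-order and zeroth-order parts, we see that **the printed formula holds if and only if $t$ is symmetric and $E=0$.** This includes the torsion-free case, where Theorem 1 is exactly [MS, Corollary 2.8]. The next two examples check the corrections directly.

**The term $E$ is necessary.** Take a totally geodesic associative $S^3$ in the round $S^7$, where $d\varphi=4\psi$ and $T=\mathrm{id}$. The normal bundle is spanned by parallel sections, so $F=0$. Also $k=6$ and $\mathcal D=D+1$.

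A parallel section satisfies $\mathcal D^2\sigma=\sigma$, whereas the printed formula gives $\frac32\sigma+\sigma$. Theorem 1 has $E=-\frac32$ and gives the right value. Choosing another connection on $S^-$ cannot repair the printed formula, because $\bar\rho(F^-)$ is always trace-free.

**The order of the indices matters.** Let $\varphi_0$ be the standard form on $\mathbb R^7$. Take $\varphi=x_1^{-3}\varphi_0$ on the hyperbolic half-space $x_1>0$, with $Y=\{x_4=\dots=x_7=0\}$ and $e_a=x_1\partial_a$.

The normal frame is parallel along $Y$, and the $c_i$ are constant matrices in it. Moreover $\nabla_Xe_i=-(e_1\times X)\times e_i$, so (6) gives $tX=e_1\times X$. In this frame
$$D=x_1\sum_i c_i\partial_i,\qquad\nabla^*\nabla=-x_1^2\sum_i\partial_i^2+x_1\partial_1 .$$
Squaring $D$ directly gives
$$D^2-\nabla^*\nabla=-2\nabla_1-c_3\nabla_2+c_2\nabla_3.$$
This is our $P_1$. The printed $P_1$ has the opposite sign in the last two terms. The zeroth-order terms also agree with Theorem 1: here $F=0$, $k=-6$ and $w_l=-e_l$, so $\frac14k+E=0$.

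## 5. The sharp vanishing theorem

Suppose that $\varphi$ is nearly parallel, with $d\varphi=\tau_0\psi$, or torsion-free, with $\tau_0=0$. Then $T=\lambda\,\mathrm{id}$ for the constant $\lambda=\tau_0/4$ [Kr, Theorem 2.27]. Put
$$W=\tfrac14k+\bar\rho(F^-),$$
a symmetric endomorphism of $N$. For closed $Y$ and $\tau_0\ne0$, [MS, Theorem 3.4] asserts that $W\ge\frac3{16}\tau_0^2$ implies rigidity. The correct statement is as follows.

**Theorem 2.** *Let $Y$ be closed and connected, and suppose $W\ge\frac{25}{96}\tau_0^2$. Then $\dim\ker\mathcal D\le4$. If $W-\frac{25}{96}\tau_0^2$ is positive definite at some point, then $\ker\mathcal D=0$.*

*There are examples with $\tau_0\neq0$, $W\equiv\frac{25}{96}\tau_0^2$ and $\dim\ker\mathcal D=4$.*

*Proof.* Here $P_1=2\lambda D$, $P_2=\lambda D$, $P_3=\lambda D+\lambda^2$ and $E=-\frac32\lambda^2$. So Theorem 1 reads
$$\mathcal D^2=\nabla^*\nabla+W+4\lambda D-\tfrac12\lambda^2.$$
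Let $\mathcal D\sigma=0$, that is, $D\sigma=-\lambda\sigma$. Then $\nabla^*\nabla\sigma+(W-\frac92\lambda^2)\sigma=0$, and
$$\sum_i\big|\nabla_i\sigma-\tfrac\lambda3c_i\sigma\big|^2=|\nabla\sigma|^2+\tfrac{2\lambda}3\langle D\sigma,\sigma\rangle+\tfrac{\lambda^2}3|\sigma|^2=|\nabla\sigma|^2-\tfrac{\lambda^2}3|\sigma|^2 .$$
Integrating gives
$$0=\int_Y\Big(\sum_i\big|\nabla_i\sigma-\tfrac\lambda3c_i\sigma\big|^2+\big\langle(W-\tfrac{25}6\lambda^2)\sigma,\sigma\big\rangle\Big).$$
Since $\frac{25}6\lambda^2=\frac{25}{96}\tau_0^2$, both terms are nonnegative, so both vanish identically. Thus $\sigma$ is parallel for the connection $\nabla-\frac\lambda3c$, and is determined by its value at one point. It also vanishes wherever $W-\frac{25}6\lambda^2$ is positive definite. This proves the first two assertions.

For the examples we use the squashed 3-Sasakian structures of [FKMS]; see also [BM]. Let $(M,g_0)$ be a compact connected 3-Sasakian 7-manifold, such as $S^7$. Let $\eta_i$ be its contact forms, $\xi_i$ its Reeb fields, and $H=\bigcap\ker\eta_i$. We use two standard facts [BGM].

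- The $\xi_i$ are orthonormal and generate a locally free isometric $SU(2)$-action. This action rotates the triple $(\eta_i)$, and its orbits have constant curvature $1$.
- For $(i,j,l)$ cyclic, $d\eta_l=2\eta_i\wedge\eta_j-2\beta_l$. The $\beta_l$ are 2-forms on $H$ which, in a suitable $g_0$-orthonormal frame, have the form of the $\omega_l$ in (2).

Set
$$\varphi=\eta_1\wedge\eta_2\wedge\eta_3+5\sum_l\eta_l\wedge\beta_l.$$
This $G_2$-structure is $SU(2)$-invariant, its metric is $\sum\eta_i^2+5g_0|_H$, and the orbits are associative.

Put $\Theta=\sum_{\rm cyc}\eta_i\wedge\eta_j\wedge\beta_l$ and $v=\frac12\beta_1^2$, so that $\psi=5\Theta+25v$. The structure equations give $d(\eta_1\wedge\eta_2\wedge\eta_3)=-2\Theta$ and $d\sum\eta_l\wedge\beta_l=-2\Theta-12v$. Hence $d\varphi=-\frac{12}5\psi$, and $\lambda=-\frac35$.

Let $Y$ be a principal orbit, with $e_i=\xi_i$ and $\omega_i=5\beta_i$. Its normal bundle is spanned by four invariant sections. The field $\xi_i$ is Killing with dual form $\eta_i$. So, for an invariant section $\sigma$ and any $\sigma'\in N$,
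$$\langle\nabla_i\sigma,\sigma'\rangle=\langle\bar\nabla_\sigma\xi_i,\sigma'\rangle=\tfrac12d\eta_i(\sigma,\sigma')=-\tfrac15\langle c_i\sigma,\sigma'\rangle .$$
Thus $\nabla_i\sigma=-\frac15c_i\sigma$. It follows that $D\sigma=\frac35\sigma$, so all four invariant sections lie in $\ker\mathcal D$.

Differentiating again and using (6) gives, for $(i,j,l)$ cyclic,
$$F_{ij}=-\tfrac{2\lambda}5c_l+\tfrac1{25}[c_j,c_i]=\tfrac8{25}c_l.$$
Hence $F^-=0$. Since $k=6$, we obtain $W=\frac32=\frac{25}{96}\tau_0^2$. $\square$

Since $\frac{25}{96}>\frac3{16}$, these examples satisfy the hypothesis of [MS, Theorem 3.4] and have nonzero kernel.

They need not be rigid modulo automorphisms either. If all of $\ker\mathcal D$ came from automorphisms, the compact group $\operatorname{Aut}(M,\varphi)$ would have an open orbit, and would therefore act transitively. But Boyer, Galicki and Mann [BGM] constructed compact 3-Sasakian 7-manifolds that are not homotopy equivalent to any compact Riemannian homogeneous space.
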